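# Investment Guarantees of Truthful Mechanisms beyond Knapsack

Claude

*Autonomous unpublished manuscript*

## Abstract

We study truthful approximation mechanisms whose bidders can make costly investments before the mechanism is run. Akbarpour, Kominers, Li, Li and Milgrom (2023) showed that a nearly optimal mechanism may guarantee nothing once investment costs are counted, and that for knapsack this can be repaired at no loss. Their work leaves open whether, in other problems, protecting investments worsens the best approximation attainable in polynomial time. We show that it does, and we determine by how much.

First, we show that every maximal-in-distributional-range $\alpha$-approximation for a packing problem yields, under mild computational conditions, a truthful mechanism with ratio $\alpha+t+\varepsilon$ when $t$ bidders can invest. The guarantee holds for every best response if $t=1$, and in some pure equilibrium if $t\ge2$.

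Then, we prove that this is optimal for combinatorial auctions with coverage valuations. Unless $\mathsf{NP}=\mathsf{RP}$, the approximation threshold with $t$ investors is exactly $\frac{e}{e-1}+t$. A single investor thus lowers the attainable fraction of the optimum from $1-1/e\approx0.632$ to $\frac{e-1}{2e-1}\approx0.387$.

Finally, we give a black-box reduction that turns any universally truthful $\alpha$-approximation for a packing problem into one with ratio $25\alpha$ against one investor. It requires only that the problem with a single bidder can be solved exactly, and we show that this condition is necessary for any finite ratio.

## 1 Introduction

Algorithmic mechanism design seeks truthful mechanisms that approximate the optimal welfare in polynomial time (Nisan and Ronen, 2001). It usually takes the bidders' valuations as given. In many markets, however, valuations result from earlier decisions. A carrier builds infrastructure before bidding for spectrum, and an advertiser develops a campaign before bidding for slots. The relevant objective is then welfare *net of investment costs*.

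When the allocation is exactly optimal, VCG payments lead an investor to choose the socially best investment (Rogerson, 1992). Akbarpour et al. (2023) showed that this property can collapse under approximation: a truthful mechanism may obtain almost all of the optimal welfare and none of the optimal net welfare. They characterized the algorithms that avoid this loss, and they designed an approximation scheme for knapsack that avoids it.

Their characterization says whether a *given algorithm* protects investments. It does not say whether a *given problem* admits a fast algorithm that does. This matters because standard techniques, including convex rounding and discarding a random sample of bidders, give no investment guarantee at all. We address the following questions:

1. *Is there a gap between the best polynomial-time truthful approximations with and without investment?*
2. *How does the best approximation depend on the number of investors?*
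3. *Can an existing truthful mechanism be made to protect investments in a black-box way?*

### 1.1 Our Contributions

We consider packing problems, that is, problems in which any bidder can be excluded without losing feasibility. They include knapsack and combinatorial auctions.

We start from a necessary condition. A mechanism with a finite investment ratio must give a lone bidder an exactly optimal outcome with probability one. Hence the gap is unbounded whenever the single-bidder problem is hard and the allocation problem is approximable. When the single-bidder problem is easy, we show that a small change to a maximal-in-distributional-range (MIDR) algorithm suffices. Each investor then adds one to the approximation ratio.

Next, we prove that this additive loss is unavoidable in combinatorial auctions with coverage valuations. Without investment, the optimal ratio is $e/(e-1)$, and it is attained by a truthful mechanism (Khot et al., 2008; Dughmi et al., 2011). We show that with $t$ investors the threshold is exactly $e/(e-1)+t$. This answers the first question affirmatively, and it settles the second for this problem. To our knowledge, no such gap was previously known. The lower bound holds for every allocation algorithm, whatever the payments and the solution concept.

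In the last part of the paper, we drop the MIDR assumption. We convert any universally truthful mechanism into one whose ratio against a single investor is at most 25 times its allocative ratio. The original mechanism may impose arbitrary externalities. Together with the necessary condition, this gives a dichotomy for universally truthful mechanisms: the gap is either infinite or at most a constant, and the single-bidder problem decides which. As an application, the known bounds for general, subadditive and XOS combinatorial auctions carry over to net welfare.

The black-box reduction is randomized and handles one investor, and we do not claim that the constant 25 is optimal. Our reductions do not cover mechanisms that are truthful only in expectation and are not MIDR.

### 1.2 Related Works

**Works on Investment Incentives.** Rogerson (1992), Bergemann and Välimäki (2002) and Hatfield et al. (2019) relate efficient allocation to efficient ex ante decisions. We use their observation that VCG payments align each investor's payoff with net welfare. The closest work is Akbarpour et al. (2023), from which we take the model. They show that an algorithm's allocative and investment guarantees coincide if and only if its "confirming negative externalities" are sufficiently small. Li et al. (2025) consider an investor who learns over time, and Bu et al. (2026) study pre-auction investments from the viewpoint of contract design.

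**Works on Truthful Approximation.** Truthfulness itself can worsen the attainable approximation (Papadimitriou et al., 2008; Dughmi and Vondrák, 2011). Our gap arises in a problem where it does not. MIDR mechanisms were developed by Lavi and Swamy (2005) and Dobzinski and Dughmi (2009). Ezra (2026) gives a black-box reduction from truthful welfare maximization to a different objective, residual surplus.

We borrow several techniques. Including the grand bundle in a range appears in Dobzinski et al. (2005). Poisson rounding and its exact implementation are due to Dughmi et al. (2011). Combining a statistics group with a reserve-price auction for the grand bundle comes from Dobzinski et al. (2006) and Dobzinski (2007). Our estimate for a random bipartition is of the kind used by Fiat et al. (2002). Our lower bound composes two known hardness results, stated in Section 4.

## 2 Preliminaries

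A *packing instance* is a tuple $(N,(\Omega_i)_{i\in N},\mathcal A,(v_i)_{i\in N})$. Here $N$ is a set of $n$ bidders, and $\Omega_i$ is a finite set of outcomes for bidder $i$ that contains a null outcome $\bot$. The nonempty set $\mathcal A\subseteq\prod_i\Omega_i$ of feasible allocations is closed under replacing any bidder's outcome by $\bot$. Each valuation $v_i:\Omega_i\to\mathbb R_+$ satisfies $v_i(\bot)=0$.

A *packing problem* is a family of instances in which the valuations range independently over domains that contain the zero valuation. Outcome sets may be exponentially large, but values can be evaluated in polynomial time.

We denote by $W^*(v)$ the maximum of the welfare $\sum_i v_i(x_i)$ over $x\in\mathcal A$. For $S\subseteq N$, the profile $v_S$ is obtained from $v$ by replacing the valuations outside $S$ with zero, and $v_{-i}:=v_{N\setminus\{i\}}$.

A *solo allocation* is a feasible allocation in which at most one bidder has a non-null outcome. We let $g_i=g_i(v_i)$ be the largest value of bidder $i$ in a solo allocation. The *solo problem* asks for an outcome that attains $g_i$. In a combinatorial auction with monotone valuations, it is solved by the bundle of all items. Since bidders can be excluded, no feasible allocation gives bidder $i$ more than $g_i$. Thus, for every $J\subseteq N$,

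$$W^*(v)\le W^*(v_{N\setminus J})+\sum_{i\in J}g_i. \tag{1}$$

### 2.1 Mechanisms

A mechanism maps reported valuations to a random feasible allocation and payments. Utilities are quasilinear. Under truthful reports, $W(v)$ denotes the expected welfare and $u_i(v)$ the expected utility of bidder $i$.

A mechanism is *truthful* if a true report maximizes a bidder's expected utility for all reports of the others. It is *universally truthful* if this holds for every realization of its coins. It has *allocative ratio* $\alpha$ if $W(v)\ge W^*(v)/\alpha$ for all $v$. *Efficient* means running in expected polynomial time.

**MIDR algorithms.** An MIDR algorithm fixes a set $\mathcal R$ of distributions over $\mathcal A$, independently of the reports. It samples from a distribution in $\mathcal R$ of maximum expected welfare, which we denote by $V(v)$. We call the algorithm *evaluable* if $V(v)$ can be computed within $\delta\max_i g_i$ in time polynomial in the instance size and $\log(1/\delta)$.

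### 2.2 Investments

A set $J\subseteq N$ of $t$ bidders are *investors*. Each $i\in J$ has a finite set $I_i$ of investments $a_i=(b_i,c_i)$, where $b_i$ maps states to valuations and $c_i\ge0$ is a cost. At least one investment in $I_i$ has zero cost. The interaction is as follows:

1. Each investor chooses an investment and pays its cost.
2. A state is drawn from a known finite distribution. It determines the feasible set, the valuations of the non-investors and, through $b_i$, those of the investors. We denote the resulting profile by $v^a$.
3. The bidders report their valuations and the mechanism is run. It observes neither the sets $I_i$ nor the costs.

Taking expectations over the state, investor $i$ has payoff $\mathbb E[u_i(v^a)]-c_i$. We define

$$\mathrm{Net}(a):=\mathbb E[W(v^a)]-\sum_{i\in J}c_i,\qquad \mathrm{Opt}:=\max_a\Big\{\mathbb E[W^*(v^a)]-\sum_{i\in J}c_i\Big\}.$$

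A truthful mechanism has *investment ratio* $\rho$ if, in every instance with one investor, every best response $a$ satisfies $\mathrm{Net}(a)\ge\mathrm{Opt}/\rho$. This is the reciprocal of the investment guarantee of Akbarpour et al. (2023). For $t\ge2$, the mechanism has *ratio $\rho$ with $t$ investors* if, in every instance, some pure Nash equilibrium satisfies the same inequality.

**Remark 2.1.** With several investors, even the second-price auction has bad equilibria. Suppose that one bidder can acquire value $2$ at cost $2$, another can acquire value $1$ at cost $1/2$, and both have value zero otherwise. It is an equilibrium for only the first to invest. Its net welfare is $0$, while $\mathrm{Opt}=1/2$.

## 3 The Power of Solo Allocations

In this section, we show that the solo problem governs the existence of investment guarantees. We begin with necessity.

**Proposition 3.1.** *Suppose that a mechanism has a finite investment ratio. If all valuations other than $v_i$ are zero, then bidder $i$ receives an outcome of value $g_i$ with probability one.*

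Intuitively, an investment can cost as much as the mechanism delivers. Any remaining shortfall is then the entire net optimum.

Proposition 3.1 rules out every mechanism that discards a bidder with a fixed positive probability. It also rules out the mechanism of Dughmi et al. (2011), which gives a lone item to a lone bidder with probability about $1-1/e$.

The proposition also yields an infinite gap. Choosing at most $k$ public projects for bidders with coverage valuations admits an efficient truthful $e/(e-1)$-approximation (Dughmi, 2011), and it is a packing problem once bidders may be excluded. Its solo problem is maximum coverage. Hence no efficient mechanism has a finite investment ratio unless $\mathsf{NP}=\mathsf{RP}$.

For MIDR algorithms, it is enough to add the solo allocations to the range.

**Theorem 3.1.** *Consider a packing problem with an efficient algorithm for the solo problem and an efficient evaluable MIDR algorithm of allocative ratio $\alpha$. For every $\varepsilon>0$, there is an efficient truthful mechanism that has allocative ratio $\alpha+\varepsilon$ and, for all $t\ge1$ simultaneously, ratio $\alpha+t+\varepsilon$ with $t$ investors.*

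Under VCG payments, net welfare is a potential for the investment game. Its maximum is at least a $1/\alpha$ fraction of what the non-investors can obtain, and at least what any one investor can obtain alone. By (1), these $t+1$ quantities together bound $\mathrm{Opt}$.

The loss of $\varepsilon$ only serves to compare $V(v)$ with $\max_i g_i$ in finite time. It disappears if $V(v)$ can be computed exactly, and in that case a deterministic algorithm yields a deterministic mechanism.

## 4 The Exact Threshold for Coverage Auctions

In a *coverage auction*, $m$ items are divided among the bidders. Bidder $i$ has an explicitly given ground set $U_i$ with nonnegative rational weights, and each item $j$ covers a subset $A_{ij}\subseteq U_i$. The value of a bundle is the total weight that it covers. We show that Theorem 3.1 is optimal for this problem.

### 4.1 The Upper Bound

We use a variant of the algorithm of Dughmi et al. (2011) whose value is easy to evaluate.

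**Lemma 4.1.** *For every $\varepsilon>0$, coverage auctions admit an efficient evaluable MIDR algorithm with allocative ratio $\frac{e}{e-1}+\varepsilon$.*

**Corollary 4.1.** *For every $\varepsilon>0$, coverage auctions admit an efficient truthful mechanism with ratio $\frac{e}{e-1}+t+\varepsilon$ with $t$ investors, for all $t\ge1$.*

*Proof.* The bundle of all items solves the solo problem. Apply Lemma 4.1 and Theorem 3.1, each with $\varepsilon/2$. ∎

### 4.2 The Lower Bound

We rely on two known results. The first builds on Feige (1998) and Khot et al. (2008). We use the instances of Kapralov et al. (2013, Section 2.1). They have $m=kn$ items, each covering $s$ elements of a ground set of size $ks$ for each bidder, and we divide all values by $ms$.

**Fact 4.1.** *Fix $\theta>1-1/e$. Consider coverage auctions with $m$ items in which every single item is worth $1/m$ to every bidder. It is NP-hard to distinguish optimal welfare $1$ (yes) from optimal welfare at most $\theta$ (no).*

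The second concerns hypergraphs. A set of vertices is *independent* if it contains no hyperedge.

**Fact 4.2** (Guruswami and Lee, 2015). *Fix $k\ge2$ and $\varepsilon>0$. Given a hypergraph $(Z,E)$, it is NP-hard to distinguish the following cases. Yes: the vertices can be colored with $k$ colors so that every hyperedge contains every color. No: every independent set has at most $\varepsilon|Z|$ vertices.*

Fix $t\ge1$, rational numbers $\theta\in(1-1/e,1)$ and $\varepsilon\in(0,1/2)$, and an integer $k\ge t/\varepsilon$. Take an auction as in Fact 4.1 and a hypergraph as in Fact 4.2, with $E\ne\emptyset$. We combine them into an instance with a single state.

- **Items.** The items are the pairs $(z,j)\in Z\times[m]$.
- **Non-investors.** For each $z\in Z$, there is a copy of every original bidder. It values the items $(z,\cdot)$ as in the original auction, scaled by $1/|Z|$, and it ignores all other items.
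- **Investors.** There are $t$ investors. Each may keep the zero valuation for free, or acquire a valuation $b$ at cost $H-\theta$, where $H:=(t+1)|E|m$. The ground set of $b$ is $E\times[m]$, and each element has weight $t+1$. Item $(z,j)$ covers the elements $(e,j)$ with $z\in e$.

An investment pays off only if the whole ground set is covered, and it then contributes $\theta$. In the yes case, all investors can do this with few items. In the no case, doing it for one investor consumes almost all the items.

**Lemma 4.2.** *If both inputs are yes instances, then $\mathrm{Opt}\ge t\theta+1-\varepsilon$. If both are no instances, then every investment profile and every feasible allocation yield welfare minus costs at most $\theta+\varepsilon$.*

The ratio between the two bounds approaches $t+e/(e-1)$, which gives the main result of this section.

**Theorem 4.1.** *Fix $t\ge1$ and $\rho<\frac{e}{e-1}+t$. Unless $\mathsf{NP}=\mathsf{RP}$, no efficient mechanism for coverage auctions has ratio $\rho$ with $t$ investors. In fact, no efficient allocation algorithm ensures that some investment profile has net welfare at least $\mathrm{Opt}/\rho$.*

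The second statement shows that changing the payments does not help, and neither does allowing mixed or correlated equilibria.

## 5 From Allocative to Investment Guarantees through Sampling

In this section, there is one investor, and we start from an arbitrary universally truthful mechanism $\mathcal M$ with allocative ratio $\alpha$. We first isolate what a mechanism must achieve. Let

$$R_i(v):=W(v)-u_i(v),$$

which is the expected welfare of the other bidders plus the expected payment of bidder $i$.

**Lemma 5.1.** *Suppose that, for some $\gamma\in(0,1]$, a truthful mechanism satisfies*

$$u_i(v)\ge\max\{0,\ g_i-W^*(v_{-i})\}\qquad\text{and}\qquad R_i(v)\ge\gamma\,W^*(v_{-i})$$

*for all $i$ and $v$. Then its investment ratio is at most $2/\gamma$.*

The first condition limits underinvestment, since a bidder can always secure its best outcome at a bounded price. The second limits overinvestment, since a bidder who displaces the others must pay for doing so.

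The two conditions pull in opposite directions. The price must reflect the welfare of the other bidders, yet they must not profit from influencing it. Sampling solves this problem, but sampled bidders cannot be discarded, by Proposition 3.1. We therefore let every bidder compete for a solo allocation, and we compute the reserve price without the only sampled bidder who could win.

### 5.1 The Reduction

We may assume that, for every realization of its coins, $\mathcal M$ has nonnegative payments and gives truthful bidders nonnegative utility. To ensure this, subtract from each payment the amount that the bidder would pay, with the same coins, after reporting zero.

Rank the bidders by decreasing $g_i$, breaking ties by index, and call the first one the *leader*. Let $g_{-i}:=\max_{j\ne i}g_j$, with $g_{-i}=0$ if $n=1$. The mechanism $\mathcal M'$ draws all its coins independently of the reports.

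With probability $1/6$, it runs the *second-price branch*. The leader $i$ receives its best solo outcome and pays $g_{-i}$.

With probability $5/6$, it runs the *sampling branch*:

1. Put each bidder in $S$ independently with probability $3/4$, and let $T:=N\setminus S$.
2. Obtain $S'$ by removing from $S$ its highest-ranked member, if any. Simulate $\mathcal M$ on $v_{S'}$ independently $100n$ times. Let the reserve $r$ be the largest welfare observed.
3. Simulate $\mathcal M$ once on $v_T$, with fresh coins.
4. Make the following offers to each bidder $i$:
   - (a) if $i$ is the leader, its best solo outcome at price $\max\{r,g_{-i}\}$;
   - (b) if $i\in T$ and $g_{-i}<r$, its outcome and payment from step 3;
   - (c) the null outcome at price zero.

   Each bidder receives the offer that maximizes its reported utility, with ties broken in the order (a), (b), (c).

**Lemma 5.2.** *The mechanism $\mathcal M'$ is feasible and universally truthful, and its payments are nonnegative. Moreover, $u_i(v)\ge\max\{0,g_i-W^*(v_{-i})\}$ for all $i$ and $v$.*

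To bound $R_i$, we consider the event that $i$ and its strongest rival are both sampled. Then either a solo outcome is sold for at least $r$, or the bidders in $T$ receive the allocation of $\mathcal M$. The second-price branch handles the case in which one rival accounts for much of the welfare.

**Lemma 5.3.** *The mechanism $\mathcal M'$ satisfies $R_i(v)\ge\frac{2}{25\alpha}W^*(v_{-i})$ for all $i$ and $v$.*

**Theorem 5.1.** *Any universally truthful mechanism for a packing problem with allocative ratio $\alpha$ can be converted into a universally truthful mechanism with investment ratio $25\alpha$. The conversion uses $O(n)$ runs of the original mechanism and $n$ solutions of the solo problem, and it does not need to know $\alpha$.*

*Proof.* By Lemmas 5.2 and 5.3, Lemma 5.1 applies to $\mathcal M'$ with $\gamma=2/(25\alpha)$. ∎

### 5.2 Consequences

**Corollary 5.1.** *Consider a packing problem with an efficient universally truthful mechanism of allocative ratio $\alpha$. If the solo problem can be solved efficiently, then some efficient universally truthful mechanism has investment ratio $25\alpha$. Otherwise, no efficient mechanism has a finite investment ratio.*

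*Proof.* The first claim is Theorem 5.1. For the second, Proposition 3.1 shows that running a mechanism with a finite ratio on a lone bidder solves the solo problem. ∎

With polynomially many value and demand queries, universally truthful combinatorial auctions achieve allocative ratio $O(\sqrt m)$ for monotone valuations (Dobzinski et al., 2006). They achieve $O((\log\log m)^3)$ for subadditive valuations and $O((\log\log m)^2)$ for XOS valuations (Assadi et al., 2021). Theorem 5.1 transfers these bounds, as well as any improvement on them.

**Corollary 5.2.** *With polynomially many value and demand queries, universally truthful combinatorial auctions achieve investment ratios $O(\sqrt m)$, $O((\log\log m)^3)$ and $O((\log\log m)^2)$ for monotone, subadditive and XOS valuations, respectively.*

## A Proofs Omitted from Section 3

### Proof of Proposition 3.1

Let $v$ be a profile in which only $v_i$ may be nonzero. Consider an instance with one state, in which $i$ can keep the zero valuation for free or acquire $v_i$ at cost $W(v)$.

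Both investments have net welfare zero, whereas $\mathrm{Opt}\ge g_i-W(v)$. A finite ratio therefore requires $W(v)\ge g_i$. The realized welfare never exceeds $g_i$, so it equals $g_i$ with probability one. ∎

### Proof of Theorem 3.1

**Definition of the mechanism.** Choose a rational $\eta\in(0,1)$ with $\alpha/(1-\eta)\le\alpha+\varepsilon$. Draw $\lambda$ uniformly from $[1-\eta,1]$, and let $G:=\max_i g_i$.

If $G\ge\lambda V(v)$, output a solo allocation of welfare $G$. Otherwise, output the allocation of the MIDR algorithm with probability $\lambda$, and the null allocation with the remaining probability.

For each $\lambda$, this rule maximizes expected welfare over a range that does not depend on the reports. The range consists of the solo allocations and of the distributions in $\mathcal R$ run with probability $\lambda$. Moreover,

$$W(v)=\mathbb E_\lambda\max\{G,\lambda V(v)\}\ge\max\Big\{G,\frac{W^*(v)}{\alpha+\varepsilon}\Big\}. \tag{2}$$

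Charge bidder $i$ the welfare of an independent run on $v_{-i}$, minus the welfare of the other bidders in the actual allocation. For any report, its expected utility is then the true expected welfare of the chosen distribution minus $W(v_{-i})$. Hence the mechanism is truthful, and

$$u_i(v)=W(v)-W(v_{-i})\ge0. \tag{3}$$

**Running time.** If $G=0$, output the null allocation. Otherwise, we compare $\lambda V(v)$ with $G$ in rounds $\ell=1,2,\dots$, revealing the digits of $\lambda$ only as needed.

In round $\ell$, we confine $V(v)$ to an interval of length $2^{-\ell-1}G$ and $\lambda$ to an interval of length $2^{-\ell-1}/n$. Since $V(v)\le nG$, this confines $\lambda V(v)$ to an interval of length at most $2^{-\ell}G$. We stop when this interval excludes $G$.

The procedure continues after round $\ell$ only if $|\lambda V(v)-G|\le2^{-\ell}G$. This forces $V(v)\ge G/2$, so it restricts $\lambda$ to a fixed interval of length at most $4\cdot2^{-\ell}$. The probability of continuing is thus at most $4\cdot2^{-\ell}/\eta$. Round $\ell$ takes time polynomial in the instance size and $\ell$, so the expected time is polynomial. The coin of bias $\lambda$ is sampled by revealing digits in the same way.

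**Investment ratio.** By (3), the payoff of investor $i$ differs from $\mathrm{Net}(a)$ by a term that does not depend on $a_i$. Thus every maximizer of $\mathrm{Net}$ is a pure Nash equilibrium. If $t=1$, the maximizers are exactly the best responses.

Let $\Phi:=\max_a\mathrm{Net}(a)$, and let $z$ be a profile of zero-cost investments. Let $B$ be the expected optimal welfare of the non-investors alone. By (2), for every $i\in J$ and every $a_i=(b_i,c_i)\in I_i$,

$$\Phi\ge\mathrm{Net}(z)\ge\frac{B}{\alpha+\varepsilon},\qquad \Phi\ge\mathrm{Net}(a_i,z_{-i})\ge\mathbb E[g_i(b_i)]-c_i.$$

Applying (1) in each state to a profile that attains $\mathrm{Opt}$, we conclude that

$$\mathrm{Opt}\le B+\sum_{i\in J}\big(\mathbb E[g_i(b_i)]-c_i\big)\le(\alpha+\varepsilon+t)\,\Phi.\qquad∎$$

## B Proofs Omitted from Section 4

### Proof of Lemma 4.1

**Definition of the range.** Fix a small rational $\eta>0$, and let

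$$P:=\Big\{x\in\mathbb R_+^{n\times m}:\ \sum_i x_{ij}\le1\text{ for all }j\Big\}.$$

For $x\in P$, define a distribution $D_x$ as follows.

- With probability $1-\eta$, assign the items independently. Item $j$ goes to bidder $i$ with probability $1-e^{-x_{ij}}$, and to nobody with the remaining probability.
- With probability $\eta$, draw a pair $(i,j)$ uniformly. Then, with probability $x_{ij}(1-x_{ij})$, give all items to a uniformly random bidder. Otherwise allocate nothing.

The range is $\{D_x:x\in P\}$. Let $w_u$ be the weight of element $u$, and let $\bar g:=\frac1n\sum_i g_i$. The expected welfare of $D_x$ is

$$f(x)=(1-\eta)\sum_i\sum_{u\in U_i}w_u\Big(1-e^{-\sum_{j:u\in A_{ij}}x_{ij}}\Big)+\frac{\eta\bar g}{nm}\sum_{i,j}x_{ij}(1-x_{ij}).$$

At the indicator vector of an optimal allocation, $f$ is at least $(1-\eta)(1-1/e)W^*(v)$. This gives the claimed ratio for small $\eta$.

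**Evaluation and sampling.** Assume $G:=\max_i g_i>0$, as the other case is trivial. The function $f$ is concave, and it can be evaluated to any precision. Hence the ellipsoid method finds $\tilde x\in P$ with $f(\tilde x)\ge\max_P f-\delta G$ in time polynomial in the instance size and $\log(1/\delta)$ (Grötschel et al., 1988). This shows that the algorithm is evaluable.

The second term makes $f$ strongly concave. Its maximizer $x^*$ over $P$ is therefore unique, and

$$f(x^*)-f(\tilde x)\ge\frac{\eta\bar g}{nm}\|\tilde x-x^*\|_2^2.$$

Since $\bar g\ge G/n$, we get $\|\tilde x-x^*\|_2^2\le\delta n^2m/\eta$. Thus every probability in the definition of $D_{x^*}$ can be computed within $2^{-\ell}$ in time polynomial in the instance size and $\ell$.

To sample exactly from $D_{x^*}$, we compare uniform random numbers with these probabilities and their partial sums, increasing the precision until each comparison is decided. A comparison remains undecided at precision $2^{-\ell}$ with probability $O(2^{-\ell})$. The expected time is therefore polynomial. ∎

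### Proof of Lemma 4.2

Call an investor *satisfied* if it has acquired $b$ and receives value $H$. This happens exactly when, for every $j$, the set of vertices $z$ for which it holds $(z,j)$ meets every hyperedge.

A satisfied investor contributes $\theta$ to welfare minus costs. One who has acquired $b$ and is not satisfied contributes at most $\theta-(t+1)$. By subadditivity, each item adds at most $1/(m|Z|)$ to the welfare of the non-investors, so their total is at most $1$.

**Yes case.** The $t$ smallest color classes contain at most $t|Z|/k\le\varepsilon|Z|$ vertices in total. Let all investors acquire $b$, and give the $i$-th investor all items $(z,j)$ with $z$ in the $i$-th of these classes. Every class meets every hyperedge, so all investors are satisfied.

In each remaining copy of the original auction, use an optimal allocation. These copies contribute at least $1-\varepsilon$. Hence $\mathrm{Opt}\ge t\theta+1-\varepsilon$.

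**No case.** We distinguish three situations.

- *Nobody acquires $b$.* Each copy contributes at most $\theta/|Z|$, so the total is at most $\theta$.
- *Some investor acquires $b$ and is not satisfied.* The total is at most $t\theta+1-(t+1)\le0$.
- *Somebody acquires $b$, and all who do are satisfied.* Fix one of them. For every $j$, the vertices $z$ for which it does not hold $(z,j)$ form an independent set. It therefore holds at least a $1-\varepsilon$ fraction of all items. Since $\varepsilon<1/2$, no second investor is satisfied. The non-investors hold at most $\varepsilon m|Z|$ items, which are worth at most $\varepsilon$. The total is at most $\theta+\varepsilon$. ∎

### Proof of Theorem 4.1

It suffices to prove the second statement. Suppose that such an allocation algorithm exists. Since $\rho<t+e/(e-1)$, we can choose $\theta$ close enough to $1-1/e$, and $\varepsilon$ small enough, that

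$$\frac{t\theta+1-\varepsilon}{\rho}\ge\theta+2\varepsilon.$$

Given a SAT formula, apply the reductions of Facts 4.1 and 4.2 to it and build the instance of Section 4.2. The instance has polynomial size. Run the algorithm on each of the $2^t$ investment profiles. Accept if some run yields welfare minus costs greater than $\theta+\varepsilon$.

If the formula is unsatisfiable, we never accept, by Lemma 4.2. If it is satisfiable, some profile has expected net welfare at least $\theta+2\varepsilon$. Its realized net welfare is always at most $t+1$, so it exceeds $\theta+\varepsilon$ with probability at least $\varepsilon/(t+1)$.

Stopping each run after a large constant multiple of its expected time bound, and repeating a constant number of times, gives an $\mathsf{RP}$ algorithm for SAT. ∎

## C Proofs Omitted from Section 5

### Proof of Lemma 5.1

Let $i$ be the investor, and let $B:=\mathbb E[W^*(v_{-i})]$, which does not depend on its investment. Let $a$ be a best response, with payoff $\Pi$, and let $(b,c)$ be an investment that attains $\mathrm{Opt}$.

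Comparing $a$ with a zero-cost investment and with $(b,c)$, the first assumption gives

$$\Pi\ge0\qquad\text{and}\qquad\Pi\ge\mathbb E[g_i(b)]-B-c.$$

By the second assumption, $\mathrm{Net}(a)=\mathbb E[R_i(v^a)]+\Pi\ge\gamma B+\Pi$. Since $\Pi\ge0$ and $\gamma\le1$,

$$\mathrm{Net}(a)\ge\gamma B+\frac\gamma2\,\Pi\ge\frac\gamma2\big(B+\mathbb E[g_i(b)]-c\big)\ge\frac\gamma2\,\mathrm{Opt},$$

where the last inequality follows from (1). ∎

### Proof of Lemma 5.2

Fix all the coins. The second-price branch is feasible and truthful. It gives utility $\max\{0,g_i-g_{-i}\}$, and $g_{-i}\le W^*(v_{-i})$. Payments are nonnegative in both branches by construction. It remains to consider the sampling branch.

**Feasibility.** Only the leader can receive offer (a). If it does, then its solo value is at least $r$. Every other bidder $j$ then has $g_{-j}\ge r$ and receives the null outcome.

If nobody receives offer (a), the allocation is obtained from that of step 3 by excluding some bidders, so it is feasible.

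**Truthfulness.** Fix bidder $i$ and the reports of the others. If $i\in T$, let $r_i:=r$. If $i\in S$, let $r_i$ be the reserve that the simulations of step 2 would return on $v_{S\setminus\{i\}}$. In both cases, $P_i:=\max\{r_i,g_{-i}\}$ does not depend on the report of $i$.

Whenever $i$ is the leader, offer (a) has price $P_i$. Indeed, a leader in $S$ is the member removed in step 2.

Whether offer (b) is available to $i$ does not depend on its report either, because $r$ is independent of the reports in $T$. If the offer is available, let $U\ge0$ be the utility of $i$ from reporting truthfully in step 3. Otherwise, let $U:=0$.

Since $\mathcal M$ is truthful for the fixed coins, no report gives $i$ utility above

$$\max\{0,\ U,\ g_i-P_i\}.$$

A true report attains this value. Indeed, if $g_i-P_i>0$, then $g_i>g_{-i}$, so $i$ is the leader and offer (a) is available.

**Utility bound.** Both $r_i$ and $g_{-i}$ are the welfare of a feasible allocation under $v_{-i}$, or are bounded by one. Hence $P_i\le W^*(v_{-i})$, and the bound follows. ∎

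### Proof of Lemma 5.3

Let $B:=W^*(v_{-i})$ and $h:=g_{-i}$. The claim is trivial if $n=1$, so assume $n\ge2$. Let $R$ be the realized welfare of the bidders other than $i$ plus the realized payment of $i$. Then $R\ge0$ and $R_i(v)=\mathbb E[R]$.

**Second-price branch.** Here $R=h$, because either $i$ wins and pays $h$, or another bidder wins and has value $h$. By (1), $B\le nh$. If $\alpha>n$, we already obtain

$$R_i(v)\ge\frac{B}{6n}\ge\frac{2B}{25\alpha}.$$

From now on, assume $\alpha\le n$.

**Sampling branch.** Let $j$ be the highest-ranked bidder other than $i$. Condition on the event $\{i,j\}\subseteq S$, which has probability $9/16$. The leader is $i$ or $j$, so $S'\supseteq S\setminus\{i,j\}$.

Fix an optimal allocation for $v_{-i}$, and let $o_l\le h$ be the value of bidder $l\ne i$ in it. Define

$$X:=\sum_{l\in S\setminus\{i,j\}}o_l,\qquad Y:=\sum_{l\in T}o_l.$$

Then $W^*(v_{S'})\ge X$ and $W^*(v_T)\ge Y$. The sum $\Sigma:=X+Y=B-o_j$ does not depend on $S$, and $\Sigma\ge B-h$.

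Fix $S$ and the simulations of step 2. There are two cases.

- *The leader's solo value is at least $r$.* The leader receives offer (a). If the leader is $i$, it pays at least $r$. If the leader is $j$, it obtains value at least $r$. In both cases $R\ge r$.
- *All solo values are below $r$.* Every bidder in $T$ receives offer (b). Step 3 uses fresh coins and $i\notin T$, so the conditional expectation of $R$ is at least $Y/\alpha$.

In either case, the conditional expectation of $R$ is at least $\min\{r,Y/\alpha\}$.

**Lower bound on the reserve.** Let $W':=W^*(v_{S'})$. Each simulation in step 2 has welfare in $[0,W']$, with mean at least $W'/\alpha$. It therefore reaches $0.95\,W'/\alpha$ with probability at least $0.05/\alpha\ge0.05/n$.

All $100n$ simulations fail to do so with probability at most $e^{-5}<0.01$. Since $W'\ge X$ and $0.99\cdot0.95>0.94$,

$$\mathbb E[R\mid S]\ge\frac{0.94}{\alpha}\min\{X,Y\}.$$

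**Averaging over the sample.** The bidders outside $\{i,j\}$ are still assigned independently. With sums ranging over these bidders,

$$\mathbb E[XY]=\frac3{16}\Big(\Sigma^2-\sum_l o_l^2\Big)\ge\frac3{16}\,\Sigma\,(\Sigma-h).$$

If $\Sigma>0$, then $\min\{X,Y\}\ge XY/\Sigma$, and so

$$\mathbb E[\min\{X,Y\}]\ge\frac3{16}\max\{0,B-2h\}.$$

If $\Sigma=0$, then $B\le h$ and the same inequality holds trivially.

**Combining the branches.** We have $\frac56\cdot\frac9{16}\cdot\frac3{16}\cdot0.94>\frac2{25}$. Therefore,

$$R_i(v)\ge\frac h6+\frac{2}{25\alpha}(B-2h)\ge\frac{2B}{25\alpha},$$

where the last inequality uses $\frac{4}{25\alpha}\le\frac16$. ∎
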